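\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ma}{\mathcal}
\newcommand{\s}{\subseteq}

\begin{document}

\title{Sparse hypergraphs: a short proof of the Ge--Shangguan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $f_r(n,v,e)$ for the largest size of an $n$-vertex $r$-uniform hypergraph in which no $e$ edges span at most $v$ vertices. Ge and Shangguan proved the following case of a conjecture that goes back to Brown, Erd\H{o}s and S\'os.

\vspace{5pt}
\textbf{Theorem:} $f_r(n,er-2e+3,e)>n^{2-o(1)}$ for every fixed $r\ge3$ and $e=4,5,7,8$.
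\vspace{5pt}

Their proof has two steps: there are large hypergraphs without short rainbow cycles, and all such hypergraphs are sparse. We give a short proof of each step. For the first, we apply Behrend's sphere argument to vectors of polynomials, so that one identity excludes all rainbow cycles at once. For the second, we pass to an edge-colored graph on $e$ vertices and use Mantel's theorem together with one observation on $K_{2,3}$.
\end{abstract}

\section{Introduction}

\noindent One of the central Tur\'an-type problems for hypergraphs, raised by Brown, Erd\H{o}s and S\'os \cite{BES}, asks how many edges a hypergraph can have if every small set of edges covers many vertices.

We first fix the terminology, following \cite{GS}. An {\it $r$-graph} $\ma H$ is a family of $r$-element sets, called edges. It is {\it linear} if two distinct edges share at most one vertex. It is {\it $r$-partite} if its vertex set is partitioned into parts $V_1,\ldots,V_r$ and each edge has exactly one vertex in each part. We call $\ma H$ {\it $\ma G_r(v,e)$-free} if any $e$ distinct edges cover more than $v$ vertices, and $f_r(n,v,e)$ is the largest number of edges of such an $r$-graph on $n$ vertices. Logarithms are to base 2, and implied constants may depend on the fixed parameters.

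It is known \cite{BES} that $f_r(n,er-(e-1)k,e)=\Theta(n^k)$. The following conjecture (see \cite{BES,EFR,AS}) describes the effect of one more vertex.

\begin{conjecture}\label{conj}
If $r>k\ge2$ and $e\ge3$ are fixed, then
$$n^{k-o(1)}<f_r(n,er-(e-1)k+1,e)=o(n^k).$$
\end{conjecture}

For $e=3$ this was proved by Ruzsa and Szemer\'edi \cite{RS} when $(r,k)=(3,2)$, by Erd\H{o}s, Frankl and R\"odl \cite{EFR} when $k=2$, and by Alon and Shapira \cite{AS} in general. The last paper also contains the lower bound for $(r,k)=(3,2)$ and $e=4,5$. Ge and Shangguan \cite{GS} obtained the lower bound for $k=2$, $e=4,5,7,8$ and all $r\ge3$. Very recently, Kong, Shangguan and Wang \cite{KSW} added the case $k=2$, $e=6$ for all $r$, as well as $e=9,10,11$ for $r=3$.

In this paper we give a simpler proof of the theorem of Ge and Shangguan. Apart from elementary algebra, it uses only Mantel's theorem.

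\subsection{Lower bounds from rainbow-cycle-free hypergraphs}

\noindent Let $\ma H$ be a linear $r$-partite $r$-graph and let $l\ge3$. A {\it rainbow $l$-cycle} \cite{SG} consists of distinct edges $A_1,\ldots,A_l$ and vertices $v_1,\ldots,v_l$, lying in $l$ different parts, such that $v_i,v_{i+1}\in A_i$ for all $i$, with indices taken modulo $l$. We prove the following two theorems.

\begin{theorem}[{\cite[Theorem 1.6]{GS}}]\label{main}
Let $r\ge3$. A linear $r$-partite $r$-graph with no rainbow 3-cycle and no rainbow 4-cycle is $\ma G_r(er-2e+3,e)$-free for every $e\in\{3,4,5,7,8\}$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{GS}}]\label{rainbow}
Fix $r\ge3$. For all large $n$ there is a linear $r$-partite $r$-graph $\ma H$ on $n$ vertices which has no rainbow cycle of any length and satisfies
$$|\ma H|\ge n^2\cdot 2^{-O\left((\log n)^{1-1/(r+2)}\right)}=n^{2-o(1)}.$$
\end{theorem}

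Applying Theorem \ref{main} to the hypergraph of Theorem \ref{rainbow} gives the lower bound.

\begin{proposition}[{\cite[Proposition 1.8]{GS}}]\label{4578}
For fixed $r\ge3$ and $e\in\{4,5,7,8\}$, we have $f_r(n,er-2e+3,e)>n^{2-o(1)}$.
\end{proposition}

\subsection{Comparison with earlier proofs}

\noindent The construction in \cite{GS}, like those in \cite{RS,EFR,SG}, has edges of the form $(y+b_1m,\ldots,y+b_rm)$, where $m$ ranges over a set $M$. A rainbow cycle through the parts $j_1,\ldots,j_l$ yields a solution in $M$ of
$$(b_{j_2}-b_{j_1})m_1+(b_{j_3}-b_{j_2})m_2+\cdots+(b_{j_1}-b_{j_l})m_l=0.$$
Behrend's sphere argument \cite{Behrend} handles this equation if $b_{j_1}<\cdots<b_{j_l}$. The difficulty is that a cycle may visit the parts in any order. In \cite{GS} the $b_i$ are integers of widely separated sizes, and the equations with $l\le4$ are divided into four types. Two of the types need a second digit construction, which extends one of Alon, Fischer and Szegedy \cite{AFS}, and the resulting sets are combined by random translations. Wei, Zhang and Ge \cite{WZG} treated all lengths $l$ by a recursion on equations, so the bound $n^{2-o(1)}$ in Theorem \ref{rainbow} is already known for all lengths. The recent papers \cite{KSW} (for $r\ge4$) and \cite{WG} take the sets of \cite{GS} and \cite{WZG}, respectively, as input.

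We keep the form of the edges, but take the $b_i$ to be {\it indeterminates} and take $M$ to be a set of vectors of polynomials with the same squared norm. Since indeterminates can be evaluated in any order, Behrend's argument now applies to every cycle. Boxes of polynomials have been used before as sets that grow little under a transcendental dilation, by Konyagin and \L aba \cite{KL}; we have not seen them combined with a sphere in this way. For $r\ge4$, the exponent $1-1/(r+2)$ in the error term is also smaller than the exponent $1-1/2^{r-1}$ that comes from \cite{GS}. (For $r=3$, Behrend's original set gives $1/2$.)

The proof of Theorem \ref{main} in \cite{GS} classifies the dense configurations of six edges and then analyses seven and eight edges case by case. We replace this by a short argument on edge-colored graphs. Edge-colorings of $K_{3,3}$ appear in \cite[Theorem 5.6]{GS}, and an intersection graph is used for $r=3$, $e=6$ in \cite{KSW}. Our Lemma \ref{K23} isolates a fact that is implicit in \cite[Lemma 5.12 and Claim 5.16]{GS}, and the search for a vertex of degree four is also taken from \cite{GS}. No result of these papers is used in our proofs.

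\subsection{Outline of the paper}

\noindent Section \ref{sec2} constructs the set $M$, and Section \ref{sec3} deduces Theorem \ref{rainbow}. Theorem \ref{main} is proved in Section \ref{sec4}, which can be read independently. For completeness, Section \ref{sec5} records the standard derivation of the upper bound that accompanies these results in \cite{GS}.

\section{Solution-free sets of polynomial vectors}\label{sec2}

\noindent Let $t_1,\ldots,t_r$ be indeterminates and let $d$ be a positive integer. For $p,q\in\mathbb Z[t_1,\ldots,t_r]^d$, define the polynomials
$$\langle p,q\rangle=\sum_{s=1}^d p_sq_s\qquad\text{and}\qquad\|p\|^2=\langle p,p\rangle.$$
Let $P$ be the set of those $p$ whose $d$ entries have degree less than $d$ in each variable and coefficients in $\{0,\ldots,2^d-1\}$. Such a vector has $d^{r+1}$ coefficients, so $|P|=2^{d^{r+2}}$.

\begin{lemma}\label{solfree}
There is a set $M\s P$ with $|M|\ge 2^{d^{r+2}-O(d^{r+1})}$ and the following property. If $j_1,\ldots,j_l\in\{1,\ldots,r\}$ are distinct, $j_{l+1}=j_1$, and $m_1,\ldots,m_l\in M$ satisfy
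\begin{equation}\label{cycle}
\sum_{i=1}^l(t_{j_{i+1}}-t_{j_i})\,m_i=0,
\end{equation}
then $m_1=\cdots=m_l$.
\end{lemma}

\begin{proof}
For $p\in P$, the polynomial $\|p\|^2$ has degree less than $2d$ in each variable. Each of its coefficients is a sum of at most $d^{r+1}$ products of two coefficients of $p$, and so is a nonnegative integer less than $d^{r+1}4^d$. Hence there are at most
$$(d^{r+1}4^d)^{(2d)^r}=2^{O(d^{r+1})}$$
possibilities for $\|p\|^2$. Let $M$ be a largest subset of $P$ on which $\|p\|^2$ is the same polynomial. Then $M$ has the required size.

Suppose that \eqref{cycle} holds, and put $a_i=t_{j_{i+1}}-t_{j_i}$. Since $a_1+\cdots+a_l=0$, we can rewrite \eqref{cycle} as $\sum_{i<l}a_i(m_i-m_l)=0$. Since $\|m_i\|^2=\|m_l\|^2$, we have $\|m_i-m_l\|^2=-2\langle m_i-m_l,m_l\rangle$. Therefore
\begin{equation}\label{identity}
\sum_{i<l}a_i\|m_i-m_l\|^2=-2\Big\langle\sum_{i<l}a_i(m_i-m_l),\,m_l\Big\rangle=0.
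\end{equation}
Evaluate \eqref{identity} at any point of the nonempty open set
$$U=\{\tau\in\mathbb R^r:\tau_{j_1}<\tau_{j_2}<\cdots<\tau_{j_l}\}.$$
There $a_1,\ldots,a_{l-1}$ are positive and each $\|m_i-m_l\|^2$ is a sum of squares of real numbers. So every entry of every $m_i-m_l$ vanishes on $U$. A polynomial that vanishes on a nonempty open set is zero, and thus $m_i=m_l$ for all $i$.
\end{proof}

\section{From solution-free sets to rainbow-cycle-free hypergraphs}\label{sec3}

\begin{proof}[\textbf{Proof of Theorem \ref{rainbow}}]
Let $d$ be the largest integer with $r\cdot2^{(d+1)^{r+2}}\le n$, so that $\log n=d^{r+2}+O(d^{r+1})$. Take $P$ and $M$ from Section \ref{sec2}. Let $V_1,\ldots,V_r$ be disjoint copies of the set of $d$-tuples of polynomials with degree at most $d$ in each variable and coefficients in $\{0,\ldots,2^{d+1}-1\}$. Each part has at most $2^{(d+1)^{r+2}}$ elements, so after adding isolated vertices we have exactly $n$ vertices. The edges of $\ma H$ are
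$$A(y,m)=(y+t_1m,\ldots,y+t_rm)\in V_1\times\cdots\times V_r,\qquad y\in P,\ m\in M.$$

The vertices of $A(y,m)$ in two parts $V_i$ and $V_j$ differ by $(t_i-t_j)m$. As $\mathbb Z[t_1,\ldots,t_r]$ has no zero divisors, they determine $m$, and then $y$. Hence $\ma H$ is linear and $|\ma H|=|P||M|$, which gives
$$\log|\ma H|\ge2d^{r+2}-O(d^{r+1})=2\log n-O\big((\log n)^{1-1/(r+2)}\big).$$

Suppose that the edges $A(y_i,m_i)$ and the vertices $v_i\in V_{j_i}$, $1\le i\le l$, form a rainbow cycle. Then $v_{i+1}-v_i=(t_{j_{i+1}}-t_{j_i})m_i$, and summing around the cycle gives \eqref{cycle}. By Lemma \ref{solfree}, $m_1=m_2$. Now $y_1+t_{j_2}m_1=v_2=y_2+t_{j_2}m_2$ gives $y_1=y_2$, so the first two edges coincide, a contradiction.
\end{proof}

\section{From rainbow-cycle-free hypergraphs to sparse hypergraphs}\label{sec4}

\noindent Call an edge-colored simple graph {\it admissible} if
\begin{itemize}
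\item[(a)] it has no triangle, and
\item[(b)] on each of its 4-cycles, adjacent edges have different colors and at most three colors occur.
\end{itemize}
The coloring need not be proper elsewhere. Subgraphs of admissible graphs are admissible.

\subsection{Reduction to admissible graphs}

\begin{lemma}\label{reduction}
Let $\ma H$ be as in Theorem \ref{main}, and let $\ma F\s\ma H$ consist of $e$ edges which cover exactly $w$ vertices. Then there is an admissible graph with $e$ vertices and $er-w$ edges.
\end{lemma}

\begin{proof}
First note that three pairwise intersecting edges of $\ma H$ have a common vertex. Otherwise the three intersection vertices are distinct. Any two of them lie in a common edge, hence in different parts, and we have a rainbow 3-cycle.

We define a graph $G$ with vertex set $\ma F$. For each of the $w$ covered vertices $v$, join the members of $\ma F$ that contain $v$ by a path, in any order. Give the edges of this path the {\it label} $v$, and the color $i$ for which $v\in V_i$. By linearity the paths are edge-disjoint, so $G$ has $\sum_v(\deg_{\ma F}(v)-1)=er-w$ edges.

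The members of $\ma F$ on a cycle of $G$ cannot all contain one vertex $v$, since by linearity the cycle would then lie inside the path of $v$. With the first paragraph, this proves (a).

Now let $ABCD$ be a 4-cycle of $G$. Suppose that $AB$ and $BC$ have the same color. As $B$ has only one vertex in each part, they have the same label $v$, so $v\in A\cap B\cap C$. Then $A,C,D$ are pairwise intersecting and have a common vertex. This vertex is $v$, because $A\cap C=\{v\}$. Thus $A,B,C,D$ all contain $v$, which we have just excluded. Finally, if the cycle had four colors, then its labels would give a rainbow 4-cycle in $\ma H$. This proves (b).
\end{proof}

\subsection{Admissible graphs on at most eight vertices}

\begin{lemma}\label{K23}
In an admissible graph, each copy of $K_{2,3}$ has exactly three colors, and all three occur on each of its 4-cycles. Consequently, two copies of $K_{2,3}$ that share a 4-cycle have the same three colors, and there is no copy of $K_{2,4}$.
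\end{lemma}

\begin{proof}
Let the sides be $\{x,z\}$ and $\{y_1,y_2,y_3\}$, and let $S_i$ be the set of colors on the path $xy_iz$. By (b), the $S_i$ are pairwise intersecting sets of size two. Also by (b), a color occurs at most once at $x$ and at most once at $z$, so no color lies in all three sets. Hence $S_1,S_2,S_3$ are the three 2-subsets of a 3-set, and the union of any two of them is the whole 3-set. This proves the first statement, and with it the statement about two copies.

A copy of $K_{2,4}$ is the union of two copies of $K_{2,3}$ that share a 4-cycle, so it would have three colors. But by (b), the four edges at one of its vertices of degree four have different colors.
\end{proof}

\begin{lemma}\label{degree}
If an admissible graph on at most eight vertices has a vertex of degree at least four, then it has a vertex of degree at most two.
\end{lemma}

\begin{proof}
Suppose that all degrees are at least three. Let $Y=\{y_1,y_2,y_3,y_4\}$ be a set of four neighbors of a vertex $x$, and let $Z$ be the set of vertices outside $Y\cup\{x\}$, so $|Z|\le3$. By (a), $Y$ is independent, so each vertex of $Y$ has at least two neighbors in $Z$. Any two vertices of $Y$ therefore have a common neighbor in $Z$, and (b) shows that the four edges $xy_i$ have different colors.

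There are at least eight edges between $Y$ and $Z$. Since there is no $K_{2,4}$, each vertex of $Z$ meets at most three of them. So two vertices $z_1,z_2\in Z$ have exactly three neighbors in $Y$ each. They miss different vertices of $Y$, because each vertex of $Y$ misses at most one vertex of $Z$. Say that $z_1$ misses $y_1$ and $z_2$ misses $y_2$. Consider the three copies of $K_{2,3}$ with sides
$$\{x,z_1\},\{y_2,y_3,y_4\};\qquad\{y_3,y_4\},\{x,z_1,z_2\};\qquad\{x,z_2\},\{y_1,y_3,y_4\}.$$
The middle copy shares the 4-cycle $xy_3z_1y_4$ with the first and the 4-cycle $xy_3z_2y_4$ with the last. By Lemma \ref{K23}, their union has only three colors. But it contains all four edges $xy_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent We use Mantel's theorem \cite{Mantel,Turan}: a triangle-free graph on $e$ vertices has at most $\lfloor e^2/4\rfloor$ edges, with equality only for $K_{\lfloor e/2\rfloor,\lceil e/2\rceil}$.

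\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemma \ref{reduction}, it is enough to show that an admissible graph $G$ on $e\in\{3,4,5,7,8\}$ vertices has at most $2e-4$ edges. For $e=3,4,5$ this is Mantel's theorem, since $\lfloor e^2/4\rfloor=2e-4$.

Let $e\in\{7,8\}$ and suppose that $G$ has at least $2e-3$ edges. As $2(2e-3)>3e$, some vertex has degree at least four. By Lemma \ref{degree}, some vertex $u$ has degree at most two.

If $e=7$, then $G-u$ has six vertices and at least nine edges. Hence $G-u=K_{3,3}$ and $u$ has exactly two neighbors. By (a) they lie on the same side of $K_{3,3}$. They then have four common neighbors in $G$, contrary to Lemma \ref{K23}.

If $e=8$, then $G-u$ has seven vertices and at least eleven edges, contrary to the case $e=7$.
\end{proof}

\begin{remark}
The classification for $e=6$ in \cite[Theorem 5.6]{GS} follows as well. If six edges of $\ma H$ cover at most $6r-9$ vertices, then the graph $G$ of Lemma \ref{reduction} is $K_{3,3}$ by Mantel's theorem. Its coloring is proper by (b), so no vertex lies in three of the six edges, and $G$ is their intersection graph. By Lemma \ref{K23}, any two vertices on one side of $G$ see the same three colors. Thus the six edges form a $3\times3$ grid whose nine intersection vertices lie in three parts.
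\end{remark}

\section{The accompanying upper bound}\label{sec5}

\noindent Ge and Shangguan also proved the next theorem. It plays no part in the proofs above, and we claim no new idea here. The argument is the usual one \cite{RS,NRS,GS}, and like the proof in \cite{GS} it rests on the hypergraph removal lemma \cite{Gowers,NRS2,RSk}. We need only the case of the complete $k$-graph $K^k_{k+1}$ on $k+1$ vertices: {\it for every $\epsilon>0$ there is $\delta>0$ such that an $n$-vertex $k$-graph with at most $\delta n^{k+1}$ copies of $K^k_{k+1}$ can be made $K^k_{k+1}$-free by deleting at most $\epsilon n^k$ edges.}

\begin{theorem}[{\cite[Theorem 1.3]{GS}}]
If $r\ge k+1\ge e\ge3$ are fixed, then $f_r(n,er-(e-1)k+1,e)=o(n^k)$.
\end{theorem}

\begin{proof}
Let $\ma H$ be a $\ma G_r(er-(e-1)k+1,e)$-free $r$-graph on $n$ vertices. An edge meets at most $e-2$ others in $k$ or more vertices, since otherwise some $e$ edges cover at most $r+(e-1)(r-k)$ vertices. So we can greedily choose $\ma H'\s\ma H$ with $|\ma H'|\ge|\ma H|/(e-1)$ in which no two edges share $k$ vertices. Let $\ma K$ be the $k$-graph of all $k$-subsets of edges of $\ma H'$.

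The vertex set of every $K^k_{k+1}$ in $\ma K$ lies inside an edge of $\ma H'$. Otherwise its $k$-subsets lie in $k+1$ distinct edges, any $e$ of which cover at most $k+1+e(r-k)=er-(e-1)k+1$ vertices. As $|\ma H'|\le\binom nk$, there are only $O(n^k)$ copies of $K^k_{k+1}$ in $\ma K$, and all of them can be destroyed by deleting $o(n^k)$ edges. On the other hand, choosing one copy inside each edge of $\ma H'$ gives $|\ma H'|$ edge-disjoint copies. Hence $|\ma H|\le(e-1)|\ma H'|=o(n^k)$.
\end{proof}

\end{document}
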